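# On the Isolatedness of Bound States in the Continuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guided modes of a periodic dielectric structure form dispersion curves below the light line. Above it they are called bound states in the continuum (BICs), and they are expected to be isolated points unless the structure has a smaller period. We prove this for the two-dimensional (2D) Helmholtz equation and periodic arrays of inclusions, for all but countably many values of the inclusion permittivity. For every other value, there are only finitely many BICs below any given frequency. The theorem covers one inclusion of arbitrary shape per period in a layered medium, arrangements of convex polygons under a mild corner condition, and inclusions with simple Dirichlet spectrum in an arbitrary periodic medium. It requires no symmetry, smallness or nondegeneracy, and allows any number of radiation channels. For scalar waves travelling obliquely to rods in vacuum, we exclude bands of BICs for every permittivity greater than one.

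## 1. Introduction

A bound state in the continuum is a wave that stays localized although its frequency and wavevector allow it to radiate. The notion goes back to von Neumann and Wigner [22]. In periodic structures, BICs that owe their existence to a symmetry were established in [3, 20], and propagating BICs were found in [13, 18]. They are important in photonics because the nearby resonances have arbitrarily large quality factors [12].

Consider a 2D structure that is periodic in one direction, with Bloch wave number $\beta$ and free-space wave number $k$. There is a trivial way to obtain a whole curve of BICs in the $\beta$-$k$ plane. If the structure is described with a multiple of its true period, ordinary guided bands are folded above the light line. Apart from this case, computed BICs appear as points. Shipman and Tu [19] discuss both situations and note that isolation is typically confirmed by computing a coefficient in the dispersion relation. Yuan and Lu [24, Section 2.2] state the expectation that BICs are isolated whenever the period is minimal.

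Much of the local theory depends on this property. The robustness theorem of [24] assumes a nondegeneracy condition on the BIC. The mapping degree of Lu and Zhou [17] is defined for isolated BICs. The classification of super-BICs assumes that the radiation loss vanishes to a finite order in $\beta$ [25]. Local analyticity alone does not exclude a curve of BICs, and such curves do occur in lattice models [16]. We are not aware of an earlier theorem that excludes them for general arrays of dielectric inclusions.

In this paper, we fix the geometry and the background medium, and regard the permittivity $t$ of the inclusions as a parameter. For the three classes of structures named in the abstract, we prove that if $t$ is outside a countable set, then there are only finitely many BICs below any frequency (Theorem 5.1). The classes include arrays of circular or rectangular cylinders, slabs with a row of filled holes, and ridge gratings on a substrate. For polygons, the minimality of the period is exactly the condition needed. We do not prove that the exceptional set is empty, so the expectation of [24] remains open for an individually prescribed $t$.

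The proof is global. If bands of BICs exist for too many $t$, they continue analytically to imaginary frequencies, where one diffraction order is still absent. We show that the continued eigenvalue stays bounded as the imaginary frequency grows. It is therefore periodic in $\beta$, and this forces an entire arithmetic progression of diffraction orders to be absent. Finally, we show that this is incompatible with the geometry.

Several ingredients have precedents. Analytic eigenvalue branches in singular limits were studied by Hillairet [10] and Haller [9]; the difficulty is that a branch may cross infinitely many others. Our use of a Hardy inequality with a power weight follows Davies [6]. The corner argument is inspired by the principle that corners always scatter [2, 8], applied to gratings in [23]. The conclusion is analogous to Borg's theorem that closed gaps force a Hill potential to have a smaller period [4].

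## 2. Bound states in the continuum and dark channels

### 2.1. Basic equations

We write $\mathbf r=(y,z)$ and scale the period in $y$ to $2\pi$. The background is a real function $b\in L^\infty(\mathbb R^2)$ such that
$$b(y+2\pi,z)=b(\mathbf r),\qquad b\ge b_0>0,\qquad b=b_\pm\ \text{ for }\pm z>d,\tag{2.1}$$
where $b_\pm$ are constants. After a reflection in $z$, we may assume $b_+\ge b_-$.

Let $D_0$ be a nonempty finite union of bounded domains with Lipschitz, piecewise $C^2$ boundaries, and let
$$D=\bigcup_{j\in\mathbb Z}\big(D_0+(2\pi j,0)\big).\tag{2.2}$$
These domains and their translates are the inclusions. Their closures are assumed to be pairwise disjoint and to lie in $|z|<d$. The dielectric function $\epsilon$ equals a constant $t>0$ in $D$ and equals $b$ elsewhere. For the transverse electric polarization, the field satisfies
$$\Delta u+k^2\epsilon\,u=0.\tag{2.3}$$

Let $\Omega=(-\pi,\pi)\times\mathbb R$ and $\Omega_d=(-\pi,\pi)\times(-d,d)$, with the two vertical sides identified. The $L^2$ inner product and norm on one period of $D$ are denoted by $(\cdot,\cdot)_D$ and $\|\cdot\|_D$.

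We often use unique continuation [11, Section 17.2]: if $\Delta u=qu$ in a connected open set, $q$ is bounded, and $u$ vanishes to infinite order at a point, then $u\equiv0$.

### 2.2. Bound states in the continuum

A guided mode is a nonzero solution $u\in H^1(\Omega)$ of (2.3), with $k>0$, of the form
$$u=\phi(\mathbf r)e^{i\beta y}=\sum_{m\in\mathbb Z}u_m(z)e^{i(\beta+m)y},\qquad\beta\in\mathbb R.\tag{2.4}$$
Choosing $|\beta|\le1/2$, we call it a BIC if $k^2b_+\ge\beta^2$. Thus the light line and the other cutoff lines are included. BICs are counted as points $(\beta,k)$.

### 2.3. Band folding

Suppose $b$ and $D$ have period $2\pi/p$ for an integer $p\ge2$. The functions (2.4) that contain only the orders $m\equiv1\pmod p$ form an invariant subspace for $-\epsilon^{-1}\Delta$. For $|\beta|\le 1/2$, the essential spectrum in this subspace lies in $[1/(4b_+),\infty)$.

Let $\mu_1$ be the first Dirichlet eigenvalue of $D_0$. The corresponding eigenfunction, extended quasi-periodically, has Rayleigh quotient $\mu_1/t$. Hence there is a guided mode for every $t>4b_+\mu_1$. It satisfies $k^2\ge1/(4\sup\epsilon)$, so it is a BIC for all small $|\beta|$. Some condition that excludes a smaller period is therefore necessary.

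### 2.4. Dark channels

With $s=-k^2$ and $\lambda=k^2t$, equation (2.3) becomes
$$-\Delta u+s\,b\,(1-\chi_D)u=\lambda\chi_Du.\tag{2.5}$$
From now on, $\beta$, $s$ and $\lambda$ are independent real numbers. A *mode at* $(\beta,s,\lambda)$ is a nonzero solution of (2.5) in $H^1(\Omega)$ of the form (2.4).

A *channel* is a pair $\nu=(m,\sigma)$ with $m\in\mathbb Z$ and $\sigma=\pm$. It is *closed* if $(\beta+m)^2+sb_\sigma>0$, and then $\gamma_\nu$ denotes the positive square root of this number. Otherwise it is *open*. For $s>0$, all channels are closed.

A mode is *dark* in $\nu$ if $u_m(z)=0$ for $\sigma z>d$. Every mode is dark in the open channels. In a closed channel, $u_m(z)=u_m(\sigma d)e^{-\gamma_\nu(|z|-d)}$ for $\sigma z>d$.

A *BIC rectangle* is an open rectangle in
$$\{(\beta,s):0<|\beta|<1/2,\ s<-\beta^2/b_+\}$$
on which the set of open channels is constant, and at every point of which there is a mode for some $\lambda>0$. Our main task is to show that no such rectangle exists.

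## 3. Two-parameter eigenvalue problem: analyticity

### 3.1. Truncation of the domain

We truncate the domain as in [3], but keep the problem self-adjoint. Let $H$ be the space of functions in $H^1(\Omega_d)$ that are periodic in $y$. For $\phi\in H$ and $\nu=(m,\sigma)$, let $\phi_\nu$ be the $m$th Fourier coefficient of $\phi(\cdot,\sigma d)$.

Let $O$ be a finite set of channels containing all open ones. Choose arbitrary real numbers $g_\nu$ for $\nu\in O$, and put $g_\nu=\gamma_\nu$ for $\nu\notin O$. Define the Hermitian form
$$\mathbf a(\phi,\psi)=\int_{\Omega_d}\nabla(\phi e^{i\beta y})\cdot\overline{\nabla(\psi e^{i\beta y})}+s\int_{\Omega_d\setminus D}b\,\phi\overline\psi+2\pi\sum_\nu g_\nu\phi_\nu\overline{\psi_\nu},$$
and consider the eigenvalue problem
$$\mathbf a(\phi,\psi)=\lambda(\phi,\psi)_D,\qquad\forall\psi\in H.\tag{3.1}$$

The operator $\mathbf A$ on $H$ that represents $\mathbf a$ is the sum of a coercive operator and a compact one. It is analytic in $\beta$, $s$ and $(g_\nu)_{\nu\in O}$ as long as the channels outside $O$ remain closed. Indeed, the functions $\gamma_\nu/(1+|m|)$, $\nu\notin O$, are holomorphic and uniformly bounded in a complex neighborhood of each such point.

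**Lemma 3.1.** *For any choice of $(g_\nu)_{\nu\in O}$, restriction of $\phi=ue^{-i\beta y}$ to $\Omega_d$ identifies the modes that are dark in all channels of $O$ with the eigenfunctions of (3.1) satisfying $\phi_\nu=0$ for all $\nu\in O$.*

*Proof.* Problem (3.1) is (2.5) in $\Omega_d$ with the boundary conditions $\sigma u_m'(\sigma d)+g_\nu u_m(\sigma d)=0$. For $\nu\notin O$, this is the matching condition for the decaying exponential. For $\nu\in O$, it combines with $\phi_\nu=0$ to give zero Cauchy data, so $u_m$ extends by zero. ∎

### 3.2. Eigenvalue branches

Let the parameters depend analytically on $\tau$ in an open interval $I$, with $O$ fixed. We also allow $b|_{\Omega_d}$ to depend affinely on $\tau$. A *branch* is a real analytic function $\lambda(\tau)$, on a subinterval of $I$, whose values are eigenvalues of (3.1).

Fix a finite set $O'$ of channels. An eigenfunction is called dark if $\phi_\nu=0$ for all $\nu\in O'$. A branch is called dark if it has a dark eigenfunction for every $\tau$.

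**Lemma 3.2.**

1. *For each $\tau$, the eigenvalues are real, have finite multiplicity and have no finite accumulation point. Near any $(\tau_0,\lambda_0)$ they lie on finitely many branches, and the eigenspaces are spanned by analytic eigenfunctions belonging to these branches.*
2. *Along a branch, the dimensions of the eigenspace and of its dark subspace are constant outside a locally finite set, and are not smaller on that set. Outside a locally finite set, every eigenfunction satisfies*
$$\lambda'(\tau)\|\phi\|_D^2=(\partial_\tau\mathbf a)(\phi,\phi).\tag{3.2}$$
3. *If $\lambda'$ is bounded near an endpoint that belongs to $I$, the branch extends past that endpoint.*
4. *If there is a positive eigenvalue with a dark eigenfunction for uncountably many $\tau$, then there is a dark branch that is positive at some point.*

*Proof.* Let $R$ be the restriction from $H$ to $L^2(D\cap\Omega)$. The operator $\mathbf A-\lambda R^*R$ is Fredholm of index zero. For nonreal $\lambda$, an element of its kernel vanishes on $D$, and hence everywhere. By the analytic Fredholm theorem, the eigenvalues form a discrete set.

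Choose a real $\lambda_*$ that is not an eigenvalue at $\tau_0$. Near $\tau_0$, the operator $R(\mathbf A-\lambda_*R^*R)^{-1}R^*$ is compact, self-adjoint and analytic. Its nonzero eigenvalues are the numbers $1/(\lambda-\lambda_*)$. Rellich's theorem [15, Chapter VII] states that the eigenvalues of such a family near a nonzero value, and an orthonormal system of corresponding eigenvectors, can be chosen analytic. This proves part 1.

Let $P\phi=(\phi_\nu)_{\nu\in O'}$. The dark subspace is the kernel of the Fredholm operator
$$(\mathbf A-\lambda R^*R)^2+P^*P.\tag{3.3}$$
By Lyapunov–Schmidt reduction, the kernel of an analytic Fredholm family is locally isomorphic to that of an analytic matrix. Considering its minors gives the first claim of part 2. Formula (3.2) follows by differentiating (3.1) at points where distinct branches do not meet.

In part 3, the branch has a limit, which is an eigenvalue. Near the endpoint, the product of its differences from the local branches of part 1 vanishes, so one factor vanishes identically.

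Finally, countably many branches contain all eigenvalues. Under the hypothesis of part 4, one of them is positive and has a dark eigenfunction at uncountably many points. It is dark by part 2. ∎

### 3.3. The set of BICs

We use the following facts about globally subanalytic sets [1, 7]. The class contains all semialgebraic sets and all bounded semianalytic sets, and is closed under products, Boolean operations and projections. Each such set is a finite union of analytic cells adapted to any chosen order of the coordinates. Maps in this class with finite fibers preserve dimension. A set of full dimension has an interior point.

For $K>0$, let $\mathcal B_K$ be the set of $(\beta,s,\lambda)$ at which a mode exists and
$$|\beta|\le1/2,\qquad -K\le s\le-\beta^2/b_+,\qquad 0<\lambda\le K.$$

**Theorem 3.3.** *The set $\mathcal B_K$ is globally subanalytic. If there is no BIC rectangle, then $\dim\mathcal B_K\le1$.*

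*Proof.* Let $Z$ be the finite set of channels that are open somewhere in the closed region $|\beta|\le1/2$, $-K\le s\le0$. Regard $g_\nu$, $\nu\in Z$, as independent variables in $\mathbf a$. For $O\subset Z$, add the following conditions to the inequalities above:

- $(\beta+m)^2+sb_\sigma\le0$ and $g_\nu=0$ for $\nu\in O$;
- $g_\nu>0$ and $g_\nu^2=(\beta+m)^2+sb_\sigma$ for $\nu\in Z\setminus O$;
- the operator (3.3), with $O'=O$, has a nontrivial kernel.

In the variables $(\beta,s,\lambda,g)$, this operator is analytic also at the cutoffs. The conditions therefore define a bounded semianalytic set. By Lemma 3.1, its projection is the part of $\mathcal B_K$ where the set of open channels is $O$.

The further projection to $(\beta,s)$ has finite fibers by Lemma 3.2. If one of these parts has dimension at least two, its image has an interior point and contains a BIC rectangle. ∎

## 4. Two-parameter eigenvalue problem: boundedness

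We now fix $\beta$, take $g_\nu=0$ for $\nu\in O$, and use $s$ as the parameter. Channels that are closed remain closed as $s$ increases. Since $\partial_s\gamma_\nu=b_\sigma/(2\gamma_\nu)$, formula (3.2) for a mode that is dark in $O$ reads
$$\lambda'(s)\|u\|_D^2=\int_{\Omega\setminus D}b|u|^2.\tag{4.1}$$
Thus a dark branch is nondecreasing. We show that it cannot escape to infinity, either at a finite $s$ or as $s\to\infty$.

**Lemma 4.1.** *Let $s$ range over a compact interval on which the channels outside $O$ are closed. There is a constant $C$ such that every eigenfunction with $\lambda\ge0$ satisfies*
$$\|\phi\|_H^2\le C(1+\lambda)\|\phi\|_D^2.$$

*Proof.* Otherwise there are eigenfunctions $\phi_n$ with parameters $s_n\to s$ such that $\|\phi_n\|_H=1$, $(1+\lambda_n)\|\phi_n\|_D^2\to0$ and $\phi_n\rightharpoonup\phi$. Then $\phi=0$ in $D$.

Let $\mathbf a_n$ be the form at $s_n$. We have $\mathbf a_n(\phi_n,\phi)=0$, and so $\mathbf a(\phi,\phi)=0$. Also $\mathbf a_n(\phi_n,\phi_n)\to0$. Hence $\mathbf a_n(\phi_n-\phi,\phi_n-\phi)\to0$. Since $\mathbf A$ is coercive up to a compact operator, $\phi_n\to\phi$ strongly, and $\phi\ne0$.

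Put $u_n=\phi_ne^{i\beta y}$ and $u=\phi e^{i\beta y}$. Choose a component of $\Omega_d\setminus\overline D$ in which $u\not\equiv0$, and a $C^2$ arc of $\partial D$ on its boundary. In this component $\Delta u=sbu$, and $u=0$ on the arc, so $u$ is $H^2$ up to the arc. By unique continuation, $\partial_{\mathbf n}u$ does not vanish on any subarc, where $\mathbf n$ is the outward normal of $D$.

Let $V$ be a smooth real vector field supported in a small disk centered on the arc, with $V\cdot\mathbf n\ge0$ on the arc and $V\cdot\mathbf n>0$ at the center. Define
$$\mathcal R_s(w)=\int\Big(\operatorname{div}V\,|\nabla w|^2-2\operatorname{Re}\sum_{i,j}\partial_iV_j\,\partial_iw\,\partial_j\overline w\Big)-2s\operatorname{Re}\int_{\Omega_d\setminus D}b\,w\,V\cdot\nabla\overline w .$$
Multiply the equation for $u_n\in H^2_{\rm loc}$ by $V\cdot\nabla\overline u_n$ and integrate by parts. This gives the Rellich identity
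$$\mathcal R_{s_n}(u_n)=-\lambda_n\int_{\partial D}(V\cdot\mathbf n)|u_n|^2+\lambda_n\int_D\operatorname{div}V\,|u_n|^2 .$$
The first term is nonpositive and the second tends to zero. By strong convergence, $\mathcal R_s(u)\le0$. The same calculation for $u$ outside $D$ gives
$$\mathcal R_s(u)=\int_{\partial D}(V\cdot\mathbf n)|\partial_{\mathbf n}u|^2>0,$$
a contradiction. ∎

For $s>0$, let
$$E(v)=\int_\Omega|\nabla v|^2+s\int_{\Omega\setminus D}b|v|^2.$$
If $u$ is a mode and $\eta$ is a real, bounded, periodic Lipschitz function, then testing (2.5) with $\eta^2u$ gives
$$E(\eta u)=\lambda\|\eta u\|_D^2+\int_\Omega|\nabla\eta|^2|u|^2.\tag{4.2}$$

**Lemma 4.2.** *There are constants $C>0$, $\delta>0$ and $0<\vartheta<1$ such that, for all sufficiently large $s$, every mode satisfies*
$$\int_{\Omega\setminus D}b|u|^2\le\min\Big\{\vartheta\,\frac\lambda s,\ C\Big(\frac\lambda s\Big)^{1+\delta}\Big\}\|u\|_D^2 .$$

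*Proof.* Let $h=s^{-1/2}$ and $\Sigma_h=\{\mathbf r\in\Omega:0<\operatorname{dist}(\mathbf r,D)<h\}$. Taking $\eta=\min\{1,\operatorname{dist}(\mathbf r,D)/h\}$ in (4.2) gives the first inequality in
$$\int_{\Omega\setminus D}|u|^2\le C\int_{\Sigma_h}|u|^2\le C'h\,\|u\|_{L^2(\Omega\setminus D)}\|u\|_{H^1(\Omega\setminus\overline D)}.$$
The second follows from the one-dimensional estimate $\sup|v|^2\le C\|v\|_{L^2}\|v\|_{H^1}$, applied on transversal segments in Lipschitz charts.

For large $s$, it follows that $s\int_{\Omega\setminus D}b|u|^2\le C_1\int_\Omega|\nabla u|^2$. Since $E(u)=\lambda\|u\|_D^2$, the first bound holds with $\vartheta=C_1/(1+C_1)$.

Next, let $\rho=h+\operatorname{dist}(\mathbf r,\mathbb R^2\setminus D)$. For $s\ge1$ and quasi-periodic $v$, we claim that
$$\int_\Omega\rho^{-2}|v|^2\le C_2E(v).\tag{4.3}$$
Outside $D$, this follows from $b\ge b_0$. Near $\partial D$, use on transversal segments the inequality
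$$\int_0^\ell\frac{|v(x)|^2}{(x+h)^2}\,dx\le8\int_0^\ell|v'|^2+\frac2h|v(0)|^2\le C\Big(\int_{-\ell}^\ell|v'|^2+h^{-2}\int_{-\ell}^0|v|^2\Big).$$
Its first step is the classical Hardy inequality for $v-v(0)$. On the rest of $D$, use the Poincaré inequality and the estimate just obtained near $\partial D$. This proves (4.3).

Choose $\delta>0$ with $C_2\delta^2\le1/2$, and put $X=\int_\Omega\rho^{-2-2\delta}|u|^2$. Apply (4.3) to $\rho^{-\delta}u$ and use (4.2). Since $|\nabla\rho|\le1$, the gradient term can be absorbed. Hölder's inequality then gives
$$X\le2C_2\lambda\|\rho^{-\delta}u\|_D^2\le2C_2\lambda\,X^{\delta/(1+\delta)}\|u\|_D^{2/(1+\delta)}.$$
Thus $X\le(2C_2\lambda)^{1+\delta}\|u\|_D^2$. Since $\rho^{-2}=s$ outside $D$, the second bound follows. ∎

We can now continue a family of BICs to $s=\infty$. In the next theorem it matters that *every* mode is dark, since the eigenvalue might be multiple along the whole branch.

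**Theorem 4.3.** *Let $I_1\times I_2$ be a BIC rectangle with set of open channels $O$, and let $\beta\in I_1$. There is a positive, bounded, analytic function $\lambda(s)$ on an interval $(s_1,\infty)$, with $s_1<-\beta^2/b_+$, that has the following properties.*

1. *For every $s>s_1$, there is a mode at $(\beta,s,\lambda(s))$ that is dark in $O$.*
2. *For all $s>0$ outside a countable set, every mode at $(\beta,s,\lambda(s))$ is dark in $(0,+)$.*

*Proof.* Lemma 3.2, with $O'=O$, gives a dark branch that is positive at some $s_1\in I_2$. By (4.1), it stays positive for larger $s$. By (3.2) and Lemma 4.1, $|\lambda'|\le C(1+\lambda)$ on bounded intervals. Gronwall's inequality and Lemma 3.2 show that the branch extends to all $s>s_1$ and remains dark.

For large $s$, Lemma 4.2 and (4.1) give
$$\lambda'\le\vartheta\lambda/s,\qquad\lambda'\le C(\lambda/s)^{1+\delta}.$$
The first inequality implies $\lambda(s)/s\to0$. The second implies
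$$\lambda(s)^{-\delta}\ge\lambda(s_2)^{-\delta}-Cs_2^{-\delta},\qquad s\ge s_2.$$
The right-hand side is positive if $s_2$ is large. Hence $\lambda$ is bounded.

To prove part 2, let $O_0=\{(0,\sigma):b_\sigma=b_+\}\subset O$. All channels outside $O_0$ are closed for $s\ge-\beta^2/b_+$. For $g\in\mathbb R$, let $\mathbf a_g$ be the form built with the set $O_0$ and
$$s=s(g)=(g^2-\beta^2)/b_+,\qquad g_\nu=g\quad(\nu\in O_0).$$
For $g>0$ we have $g_\nu=\gamma_\nu$ in every channel, so its eigenfunctions are exactly the modes. By part 1 and Lemma 3.1, $\lambda(s(g))$ is a branch of this family on $\mathbb R$. It is even in $g$.

Let $\phi(g)$ be any analytic eigenfunction of this branch near $g=0$. Test the equation for $\phi(g)$ with $\phi(-g)$, and the equation for $\phi(-g)$ with $\phi(g)$. Since the eigenvalues agree, we obtain
$$g\sum_{\nu\in O_0}\phi_\nu(g)\overline{\phi_\nu(-g)}=0 .$$
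If the vector $(\phi_\nu(g))_{\nu\in O_0}$ had a nonzero leading Taylor term $\mathbf c\,g^p$, the sum would have the nonzero leading term $(-1)^p|\mathbf c|^2g^{2p}$. The vector therefore vanishes identically.

So the whole eigenspace is dark in $O_0$ for small $g\ne0$. By Lemma 3.2(2), the same holds for all $g$ outside a locally finite set. ∎

For $s>0$, let $\lambda_1(\beta,s)\le\lambda_2(\beta,s)\le\cdots$ be the eigenvalues of (2.5). They are the min-max values of $E(u)/\|u\|_D^2$, and they have period one in $\beta$. Let $\mu_1\le\mu_2\le\cdots$ be the Dirichlet eigenvalues of $-\Delta$ in $D_0$.

**Lemma 4.4.** *For each $j$, $\lambda_j(\beta,s)\le\mu_j$, and $\lambda_j(\beta,s)\to\mu_j$ uniformly in $\beta$ as $s\to\infty$.*

*Let $u^{(l)}$ be modes with a fixed $\beta$, bounded eigenvalues, $\|u^{(l)}\|_D=1$ and $s_l\to\infty$. Along a subsequence, the modes converge in $L^2(D_0)$ to a Dirichlet eigenfunction, and the eigenvalues converge to its eigenvalue. Moreover, $s_l\|u^{(l)}\|_{L^2(B)}\to0$ for every disk $B$ with $\overline B\cap\overline D=\emptyset$.*

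*Proof.* Dirichlet eigenfunctions, extended by zero and then quasi-periodically, give $\lambda_j\le\mu_j$.

Consider normalized modes with bounded eigenvalues and $s_l\to\infty$, allowing $\beta$ to vary. They are bounded in $H^1$, and their $L^2$ norms outside $D$ are $O(s_l^{-1/2})$. Since $D_0$ is Lipschitz, their limits belong to $H_0^1(D_0)$ and solve the eigenvalue equation. Orthonormality in $L^2(D_0)$ is preserved in the limit. Hence every limit of $\lambda_j(\beta_l,s_l)$ is at least $\mu_j$.

Finally, apply (4.2) twice, with nested cutoff functions that vanish on $D$. This gives $\|u^{(l)}\|^2_{L^2(B)}=O(s_l^{-3})$. ∎

## 5. Isolatedness of BICs

We first collect the assumptions.

- **A1.** The background $b$ satisfies (2.1).
- **A2.** The set $D$ in (2.2) consists of bounded inclusions in $|z|<d$ with Lipschitz, piecewise $C^2$ boundaries and disjoint closures, as in Section 2.1.
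- **A3.** One of the following holds.
  - (a) The background depends only on $z$, and $D_0$ is connected.
  - (b) The background consists of finitely many homogeneous horizontal layers, each inclusion is a convex polygon contained in one layer, and $2\pi$ is the minimal period of $D$. No two corners at the same height have the same interior bisector direction and unequal angles with sum $\pi$.
  - (c) All Dirichlet eigenvalues of $D_0$ are simple.

In case (b), the polygons may touch the interfaces, and the corner condition always holds for rectangles. In case (c), the background is arbitrary, and the condition holds for generic shapes [21].

**Theorem 5.1.** *Assume A1–A3. For any $K,T>0$ there is a finite set $\mathcal E_{K,T}\subset(0,T)$ with the following property. On each interval of $(0,T)\setminus\mathcal E_{K,T}$, the BICs with $k\le K$ are given by finitely many (possibly no) real analytic functions $t\mapsto(\beta_i(t),k_i(t))$.*

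*Consequently, for every $t>0$ outside a countable set, the structure has only finitely many BICs below any given frequency. In particular, all its BICs are isolated points in the $\beta$-$k$ plane.*

By Section 2.3, the conclusion fails in case (b) if $D$ has a smaller period.

It suffices to show that there is no BIC rectangle. Indeed, Theorem 3.3 and the change of variables $s=-k^2$, $\lambda=k^2t$ then show that the BICs with $k\le K$ and $t<T$ form a globally subanalytic set of dimension at most one. Decompose it into analytic cells with $t$ as the first coordinate. Each cell either lies over a single value of $t$ or is the graph of an analytic function of $t$. This gives the first assertion. The second follows by taking the union of $\mathcal E_{K,T}$ over positive integers $K$ and $T$.

In Section 5.1, we derive from a BIC rectangle a linear relation among the translates of a mode. We then contradict this relation in each of the three cases.

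### 5.1. Absent diffraction orders

**Theorem 5.2.** *Assume A1 and A2, and suppose there is a BIC rectangle. Then there are integers $n,N\ge1$, a sequence $s_l\to\infty$ and a countable set $Y\subset\mathbb R$ with the following property. For each $l$ and each $\beta\notin Y$, there is a mode at $(\beta,s_l,\lambda)$, for some $0<\lambda\le\mu_n$, such that*
$$u_m(z)=0\qquad\text{for all }m\in N\mathbb Z,\ z>d.\tag{5.1}$$
*Under A3(c), one may take $N=1$.*

*Proof.* Theorem 4.3 gives a bounded branch for every $\beta\in I_1$. Since $I_1$ is uncountable, there are infinitely many distinct $\beta_i\in I_1$ whose branches have a common bound. Choose $n$ such that $\mu_n$ exceeds this bound and $\mu_n<\mu_{n+1}$. By Lemma 4.4, for large $s$,
$$\lambda_n(\beta,s)\le\mu_n<\lambda_{n+1}(\beta,s)\qquad\text{for all }\beta.\tag{5.2}$$
Fix such an $s$ outside the countable union of the exceptional sets that Theorem 4.3 assigns to the $\beta_i$.

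Now use $\beta\in\mathbb R$ as the parameter, with $O=\emptyset$ and $O'=\{(0,+)\}$. By (5.2) and Lemma 3.2(1), the first $n$ eigenvalues lie on at most $n$ distinct branches defined on all of $\mathbb R$. The spectrum has period one, so translation by one permutes these branches. Each of them therefore has period $N=n!$. Under A3(c), the first $n$ eigenvalues are simple for large $s$, so each branch has period one.

One of these branches, say $\ell(\beta)$, has an entirely dark eigenspace at infinitely many $\beta_i$. These points lie in a bounded interval. By Lemma 3.2(2), the eigenspace is entirely dark for all $\beta$ outside a locally finite set $Y_s$.

Let $\beta\notin Y_s+N\mathbb Z$, and let $u$ be a mode at $(\beta,s,\ell(\beta))$. For $m\in N\mathbb Z$, the same function is a mode at $(\beta+m,s,\ell(\beta+m))$, and its zeroth order in that description is $u_m$. This proves (5.1). Finally, choose admissible values $s_l\to\infty$ and let $Y=\bigcup_l(Y_{s_l}+N\mathbb Z)$. ∎

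If $N=1$, then (5.1) says that $u=0$ for $z>d$, which contradicts unique continuation. This proves Theorem 5.1 in case (c).

In the other two cases, $b$ depends only on $z$. Put
$$\zeta=e^{-2\pi i\beta/N},\qquad v_j(y,z)=\zeta^j\,u(y+2\pi j/N,z).$$
The function $v_j$ depends only on $j$ modulo $N$. It solves (2.5) with $D$ replaced by $D^{(j)}=D-(2\pi j/N,0)$. Condition (5.1) is equivalent to
$$v_0+v_1+\cdots+v_{N-1}=0\qquad\text{for }z>d.\tag{5.3}$$

### 5.2. A connected inclusion

Assume A3(a), and let $D_j=D_0-(2\pi j/N,0)$ for $j\in\mathbb Z$. These sets may overlap. Let $G$ be the component of $\mathbb R^2\setminus\bigcup_j\overline{D_j}$ that contains the half-plane $z>d$. All the $v_j$ solve the same equation in $G$, so (5.3) holds throughout $G$.

Choose $\mathbf r_0\in\partial G$ for which the finite nonempty set $J=\{j:\mathbf r_0\in\partial D_j\}$ has the fewest elements. Near $\mathbf r_0$, the other $D_j$ are absent. By minimality, every nearby point of $\partial G$ lies on $\partial D_j$ for all $j\in J$.

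For $j\in J$, take a small Lipschitz chart $Q_j$ at $\mathbf r_0$ such that $Q_j\setminus\overline{D_j}$ is connected. This set meets $G$ and does not meet $\partial G$, so it is contained in $G$. Hence there is a disk $B$ centered at $\mathbf r_0$ such that
$$B\setminus\overline{D_j}=B\cap G\quad(j\in J),\qquad\overline B\cap\overline{D_j}=\emptyset\quad(j\notin J).$$
By A2, the elements of $J$ are distinct modulo $N$.

Let $j_0=\min J$. For each Dirichlet eigenspace of $D_0$ with eigenvalue at most $\mu_n$, consider the map
$$\psi\longmapsto\sum_{j\in J}\zeta^{\,j-j_0}\,\psi(y+2\pi j/N,z)\Big|_B,\tag{5.4}$$
where $\psi$ is extended by zero. This map is polynomial in $\zeta$. It is injective at $\zeta=0$, because $D_0$ is connected and $B$ meets $D_{j_0}$. Since the eigenspaces are finite dimensional, all these maps are injective except for finitely many $\zeta$. Fix $\beta\notin Y$ for which they are injective.

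Take the modes of Theorem 5.2, normalized by $\|u\|_D=1$, with eigenvalues $\lambda^{(l)}$. Let $W_l=\sum_{j\in J}v_j$, and let $V_l$ be the sum of the $v_j$ over the remaining residue classes. By Lemma 4.4, $s_l\|V_l\|_{L^2(B)}\to0$. Since $W_l=-V_l$ in $B\cap G$,
$$(\Delta+\lambda^{(l)})W_l=-(s_lb+\lambda^{(l)})\chi_GV_l\longrightarrow0\qquad\text{in }L^2(B).$$

Along a subsequence, the modes converge on $D_0$ to a nonzero Dirichlet eigenfunction $\psi$ with eigenvalue $\mu\le\mu_n$. The limit $W$ of $W_l$ is $\zeta^{j_0}$ times the image of $\psi$ under (5.4). It satisfies $(\Delta+\mu)W=0$ in the whole disk $B$ and vanishes in $B\cap G$. Thus $W=0$, which contradicts injectivity. This proves Theorem 5.1 in case (a).

### 5.3. Polygonal inclusions

We need to know that the singularities generated by different corners cannot cancel. In polar coordinates $(r,\theta)$, let $S=\{|\theta-\theta_0|<\omega/2\}$ be a sector with opening $0<\omega<\pi$, and put
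$$a(S)=e^{2i\theta_0}\sin\omega .$$

**Lemma 5.3.** *Let $q_0$ be constant on each of the half-planes $\pm z>0$, and let $\kappa\ne0$. Let $S_1,\dots,S_p$ be sectors for which the numbers $a(S_i)$ are distinct. Suppose that $W_i\in H^2_{\rm loc}$ satisfies*
$$\Delta W_i=(q_0+\kappa\chi_{S_i})W_i$$
*near the origin. If $W_1+\cdots+W_p$ is $C^\infty$ up to the vertex in some sector, then every $W_i$ vanishes near the origin.*

*Proof.* We first analyze one nonzero solution $W$ of $\Delta W=qW$, where $q=q_0+\kappa\chi_S$. It has an asymptotic expansion
$$W\sim\sum_{n\ge m}\ \sum_{0\le l\le(n-m)/2}r^n(\log r)^l\,w_{n,l}(\theta).\tag{5.5}$$
This follows by induction from two standard facts.

- If $\Delta v=O(r^{e-2})$ for a noninteger $e>1$, then $v$ is a harmonic polynomial plus $O(r^e)$. This is proved by subtracting a Taylor polynomial from the kernel of the Newtonian potential; see also [5].
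- For $n\ge2$ and bounded $f$, the equation $\Delta v=r^{n-2}(\log r)^lf(\theta)$ has a solution of the form $r^n\sum_{j\le l+1}(\log r)^jf_j(\theta)$.

By unique continuation, there is a lowest order $m$. The coefficient $w_{m,0}$ is a nonzero element of $\mathcal H_m$, where $\mathcal H_n=\operatorname{span}\{\cos n\theta,\sin n\theta\}$. The coefficients satisfy
$$w_{n,l}''+n^2w_{n,l}+2n(l+1)w_{n,l+1}+(l+1)(l+2)w_{n,l+2}=q\,w_{n-2,l}.$$

Put $h_l=w_{m+2l,l}$. The equation with indices $(m+2l,l)$ shows that $h_l\in\mathcal H_{m+2l}$. Let $\Pi_n$ be the orthogonal projection onto $\mathcal H_n$. Projecting the equation with indices $(m+2l,l-1)$ gives
$$2l(m+2l)\,h_l=\Pi_{m+2l}(q\,h_{l-1}),\qquad l\ge1.\tag{5.6}$$

The term $q_0$ does not contribute to (5.6), because $e^{2ij\theta}$ has integral zero over a half circle for every integer $j\ne0$. With $\varphi=\theta-\theta_0$, direct integration gives
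$$\Pi_{n+2}(\chi_S\cos n\varphi)=\frac{\sin\omega}{2\pi}(1+\eta_n)\cos(n+2)\varphi,$$
$$\Pi_{n+2}(\chi_S\sin n\varphi)=\frac{\sin\omega}{2\pi}(1-\eta_n)\sin(n+2)\varphi,$$
where
$$\eta_n=\frac{\sin (n+1)\omega}{(n+1)\sin\omega}.$$

We have $|\eta_n|<1$ for $n\ge1$. For $n=0$, we have $\eta_0=1$ and there is no sine term. The series $\sum_j\eta_{m+2j}$ converges by Dirichlet's test, since $0<2\omega<2\pi$, and $\sum_j\eta_{m+2j}^2<\infty$. Hence the products $\prod_j(1\pm\eta_{m+2j})$ that occur in (5.6) have nonzero limits. With $a=a(S)$, we conclude that
$$h_l=K_l\Big[(A+o(1))\,\overline a^{\,l}e^{i(m+2l)\theta}+(A'+o(1))\,a^le^{-i(m+2l)\theta}\Big],\qquad l\to\infty,\tag{5.7}$$
where $(A,A')\ne(0,0)$. The factor $K_l=\prod_{j=1}^l\kappa/(4\pi j(m+2j))$ is nonzero and does not depend on $S$.

Now suppose that some $W_i$ are nonzero, and let $m$ be the smallest of their lowest orders. By (5.5), only the $W_i$ of order $m$ contain a term $r^{m+2l}(\log r)^l$. For $l\ge1$, the sum of their coefficients $h_l$ vanishes on an arc by hypothesis. It is a trigonometric polynomial, so it vanishes identically. Summing over these $i$, and writing $a_i=a(S_i)$, we obtain from (5.7)
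$$\sum_i(A_i+o(1))\overline a_i^{\,l}=0,\qquad\sum_i(A_i'+o(1))a_i^l=0.$$

Choose $i_0$ among them with the largest $|a_{i_0}|$. Divide the two relations by $\overline a_{i_0}^{\,l}$ and $a_{i_0}^l$, respectively, and take the limit of their averages in $l$. Since the $a_i$ are distinct, we get $A_{i_0}=A'_{i_0}=0$, a contradiction. ∎

Assume A3(b), and take one mode from Theorem 5.2. By (5.3), the restrictions of $v_0,\dots,v_{N-1}$ to $z>d$ are linearly dependent. Choose a minimal dependent subset, with index set $J$, and write
$$\sum_{j\in J}c_jv_j=0\quad\text{for }z>d,\qquad c_j\ne0.\tag{5.8}$$
By unique continuation, $J$ has at least two elements. Since $2\pi$ is the minimal period of $D$, the sets $D^{(j)}$, $j\in J$, are distinct. Let $z_0$ be the smallest number such that they all coincide in $z>z_0$. In that half-plane the $v_j$ solve the same equation, so (5.8) holds there.

*We claim that a vertex of one $D^{(j)}$ on the line $z=z_0$ is a vertex of all of them, with the same sector.*

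Place the origin at this vertex. Suppose first that it lies on an interface and that a polygon touches it from above. Then all the $D^{(j)}$ coincide near it, because polygons do not cross interfaces and have disjoint closures. Otherwise, all polygons touching the origin lie in one layer. Let $b_1$ be the permittivity of that layer.

Let $S_1,\dots,S_p$ be the distinct sectors formed at the origin by those $D^{(j)}$ that have a vertex there. Let $W_i$ be the sum of $c_jv_j$ over the $j$ with sector $S_i$. It solves the equation of Lemma 5.3 with $q_0=sb$ and $\kappa=-\lambda-sb_1\ne0$.

For each remaining $j$, the coefficient in the equation for $v_j$ is locally constant on the two sides of a single straight line. All tangential derivatives of $v_j$ are in $H^2_{\rm loc}$, and the equation then shows that $v_j$ is smooth up to that line from each side. By (5.8), $\sum_iW_i$ is smooth up to the vertex in a small sector of the upper half-plane.

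The numbers $a(S_i)$ are distinct. Indeed, equality would force equal or opposite bisector directions, and equal or supplementary angles. For equal directions, this is excluded by A3(b). Sectors with opposite directions are disjoint. Since they agree in the upper half-plane, both would have to lie in the lower half-plane, which is impossible.

Lemma 5.3 now gives $W_1=0$ near the origin. By unique continuation, $W_1=0$ for $z>z_0$. The minimality of $J$ implies that every $j\in J$ has the sector $S_1$. This proves the claim.

It follows that the horizontal edges on $z=z_0$ are common to all the $D^{(j)}$, with the polygons on the same side. At any other point of this line that is not a vertex, each $D^{(j)}$ is locally empty, a full neighborhood, or a half-plane with a nonhorizontal boundary. In each case it is determined by its part above the line. By periodicity and compactness, the $D^{(j)}$ therefore coincide in a strip around $z=z_0$. This contradicts the choice of $z_0$ and completes the proof of Theorem 5.1. ∎

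### 5.4. Oblique propagation and several materials

If the wave also travels along the rods, its axial wave number supplies the second parameter, and no permittivity has to be excluded.

**Corollary 5.4.** *Assume A2 and A3 with $b\equiv1$, and fix any $t>1$. Consider the scalar equation $(\partial_x^2+\Delta)U+k^2\epsilon U=0$ in $\mathbb R^3$, and its nonzero solutions $U=e^{i\alpha x}u$ with $u\in H^1(\Omega)$ of the form (2.4). For every $K$, the wavevectors $(\alpha,\beta)$, $|\beta|\le1/2$, that carry such a solution with $\alpha^2+\beta^2<k^2\le K$ form a finite union of points and analytic arcs.*

*Proof.* The function $u$ is a mode with $s=\alpha^2-k^2<-\beta^2$ and $\lambda=k^2t-\alpha^2>0$. Since $t\ne1$, the map $(\alpha,\beta,k)\mapsto(\beta,s,\lambda)$ has finite fibers. There is no BIC rectangle, so Theorem 3.3 applies. ∎

The last result covers structures, such as several circular rods per period, in which the different parts have independent permittivities.

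**Corollary 5.5.** *Assume A2. Let $b$ depend affinely on $\xi$ in an open convex set $\Xi\subset\mathbb R^p$, and satisfy A1 for every $\xi\in\Xi$ with the same $d$ and $b_\pm$. Suppose A3 holds for one $\xi_*\in\Xi$. Then, for almost every $(t,\xi)$, there are only finitely many BICs below any given frequency.*

For example, consider any periodic structure in vacuum made of finitely many homogeneous parts per period, one of which is a connected inclusion satisfying A2. Condition A3(a) holds when the other permittivities equal one.

*Proof.* The proof of Theorem 3.3 applies with $\xi$, restricted to a compact box, as an additional variable. If the assertion is false, the set of BICs has dimension at least $p+2$ for some $K$. Its projection to $(\beta,s,\xi)$ then has an interior point. By Theorem 4.3, there is an open box of $(\beta,\xi)$, with $0<|\beta|<1/2$, in which a mode dark in $O_0$ exists for every $s>0$. Fix a point $(\beta_0,\xi_0)$ of this box.

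Let $\beta'$ be small and have the sign of $\beta_0$. Let $s'$ be slightly less than $-\beta'^2/b_+$, so that the set of open channels at $(\beta',s')$ is $O_0$. On the segment from $(\beta_0,1,\xi_0)$ to $(\beta',s',\xi_*)$, all channels outside $O_0$ are closed. Lemma 3.2(4) gives a dark branch near the starting point.

For $|\beta|\le1/2$ and $\phi_{(0,+)}=0$, the Poincaré inequality gives $\int_{\Omega_d}|\nabla u|^2\ge c\|\phi\|_H^2$. Since $|s'|$ is small, dark eigenfunctions along the segment satisfy $\lambda\|\phi\|_D^2\ge\frac c2\|\phi\|_H^2$. By (3.2), $|\lambda'|\le C\lambda$, so the branch reaches the endpoint with $\lambda>0$.

The admissible points $(\beta',s')$ contain an open rectangle. It is a BIC rectangle for $\xi_*$, which we have shown to be impossible. ∎

## 6. Conclusion

For three classes of periodic arrays, we proved that BICs are isolated, and finite in number below any frequency, for all but countably many permittivities of the inclusions. For polygonal arrays satisfying the corner condition, bands of BICs occur for uncountably many permittivities exactly when the array has a smaller period. For the nonexceptional permittivities, no resonant band can be lossless on an interval above the light line. The radiation loss along an analytic band therefore vanishes only to a finite order, as is assumed in the theory of super-BICs.

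Three questions remain open. The first is whether the exceptional set is empty; our argument cannot certify a prescribed value, such as $t=1$ for air holes in a slab. The second is whether A3 can be replaced by the minimality of the period alone. Theorem 5.2 does not use A3, so it reduces this question to excluding (5.1). The third is the extension to the transverse magnetic polarization and the full Maxwell equations, where the permittivity enters the principal part of the operator.
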